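\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]

\def\SS{{\mathbb S}}
\def\RR{{\mathbb R}}
\def\s{\sigma}
\def\n{\nabla}
\def\a{\alpha}
\def\la{\lambda}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[$L^p$ Christoffel-Minkowski problem: a short proof]
{$L^p$ Christoffel-Minkowski problem:\\ a short proof in the case $1<p<k+1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guan and Xia on the even $L^p$
Christoffel-Minkowski problem for $1<p<k+1$. The upper and lower bounds for the
support function are obtained together, by touching it with two quadratic
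polynomials built from the John ellipsoid. They involve no derivative of the
prescribed function. The principal radii are bounded from below by one
application of the maximum principle. No weighted gradient estimate, analysis of
degenerate limit bodies or constant rank theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Recovering a convex body from one of its area measures is among the oldest
sources of fully nonlinear elliptic equations. The Minkowski problem leads to a
Monge-Amp\`ere equation on the sphere \cite{CY}, and the intermediate
Christoffel-Minkowski problem to a Hessian equation \cite{GM}. Starting from
Firey's $p$-sums \cite{Fir}, Lutwak \cite{Lut} introduced $L^p$ versions of these
measures. For the resulting $L^p$ Minkowski problem, see \cite{Lut,LO,CW}.

Let $K\subset\RR^{n+1}$ be a smooth convex body with the origin in its interior,
and let $u$ be its support function. The principal radii of $\partial K$ are the
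eigenvalues of
\[
W_u=\n^2u+u\,g_{\SS^n},
\]
and the $p$-area measure of degree $k$ is $u^{1-p}\s_k(W_u)\,d\mu_{\SS^n}$, where
$\s_k$ is the $k$-th elementary symmetric function. With $p_0=p-1$, prescribing
the density $f$ of this measure amounts to solving
\begin{equation}\label{eq}
\s_k(W_u)=u^{p_0}f\quad\hbox{on }\SS^n.
\end{equation}
Solutions are understood to be nonnegative and of class $C^2$. We call $u$
\emph{strictly spherically convex} if $W_u>0$; such a solution is positive.

For $k<n$, convexity is not built into the equation, and a condition on $f$ is
needed. Guan-Ma \cite{GM} found a sufficient one for $p_0=0$, and Hu-Ma-Shen
\cite{HMS} treated $p_0\ge k$. In the range $0<p_0<k$ a further difficulty
appears, because $u$ may approach zero. Guan-Xia \cite{GX} settled this range for
even data.

\begin{theorem}[Guan-Xia]\label{main}
Let $1\le k\le n-1$ and $l\ge2$ be integers, and let $0<p_0<k$. Suppose that
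$f\in C^l(\SS^n)$ is positive and even, and that
\begin{equation}\label{cond}
W_\vp\ge0,\qquad\hbox{where }\ \vp=f^{-\frac1{k+p_0}}.
\end{equation}
Then \eqref{eq} has exactly one strictly spherically convex solution $u$, and $u$
is even. For every $\a\in(0,1)$,
\begin{equation}\label{est}
\|u\|_{C^{l+1,\a}(\SS^n)}\le C,
\end{equation}
with $C$ depending only on $n,k,p_0,l,\a,\min f$ and $\|f\|_{C^l}$.
\end{theorem}

The map $x\mapsto\n u(x)+u(x)x$ is the inverse Gauss map of $\partial K$, so the
theorem has the following geometric form.

\begin{corollary}
For $1<p<k+1$ and $f$ as above, $f\,d\mu_{\SS^n}$ is the $p$-area measure of
degree $k$ of exactly one convex body which contains the origin and has $C^2$
boundary of positive curvature. This body is origin-symmetric, and its boundary is
of class $C^{l+1,\a}$ for all $0<\a<1$.
\end{corollary}

The purpose of this paper is to give a short proof of Theorem \ref{main}. There
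are two difficulties: to bound $u$ from above and below, and to keep $W_u$
positive definite.

In \cite{GX} the first is overcome by a weighted gradient estimate, an integral
inequality and an ODE argument along a geodesic. Guan \cite{G} and Zhang \cite{Z}
found other ways to pass from a weighted gradient estimate to the lower bound.
Hu-Ivaki \cite{HI} proved a non-collapsing estimate for the capillary problem
which involves only the bounds of $f$. Recently Ding-Li-Wu-Ye \cite{DLWY}
constructed weak solutions for non-even $f$, a result we do not reprove. They
bound the diameter by the Alexandrov-Fenchel inequality, and exclude lower
dimensional limit bodies by studying their area measures. The second difficulty is
handled in \cite{GX} by the constant rank theorem of \cite{GM,HMS}, which
Bryan-Ivaki-Scheuer \cite{BIS} later reproved by a viscosity argument. Zhang's
flow \cite{Z} avoids that theorem when the inequality in \eqref{cond} is strict.

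We replace all of this by two direct estimates.

\begin{theorem}\label{direct}
Let $1\le k\le n-1$, $0<p_0<k$ and $f>0$. Let $u$ be an even, strictly
spherically convex solution of \eqref{eq}.
\begin{enumerate}
\item $c\le u\le C$, with positive constants depending only on $n,k,p_0,\min f$
and $\max f$.
\item If $f\in C^2(\SS^n)$ satisfies \eqref{cond}, then $W_u\ge c\,g_{\SS^n}$,
with $c>0$ depending only on $n,k,p_0,\min f$ and $\|f\|_{C^2}$.
\end{enumerate}
\end{theorem}

The main simplification is the proof of (1). Let $a_1\ge\dots\ge a_{n+1}$ be the
semi-axes of the John ellipsoid of $K$. Evaluating the equation at two points
gives
\[
c\,a_1^{p_0}\le a_1\cdots a_k\le C\,a_{n+1}^{(k+p_0)/2},
\]
and for $0<p_0<k$ this forces every $a_i$ to be comparable to $1$. Comparison with
quadratic polynomials adapted to a John ellipsoid is a familiar device for
Monge-Amp\`ere equations. It has recently been applied to sections of convex
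solutions of Hessian and Hessian quotient equations by X. Hu \cite{H} and Cao-Jiang
\cite{CJ}. We have not seen it used in this way for \eqref{eq}.

The differential inequality behind (2) is that of \cite{BIS}, see also
\cite[Lemma 3.4]{DLWY}, and the idea of making such inequalities quantitative
appears in Sz\'ekelyhidi-Weinkove \cite{SW}. We derive it for a diagonal entry of
$W_u^{-1}$, which is smooth, and combine it with Hopf's exponential barrier. Thus
we need neither viscosity solutions nor derivatives of multiple eigenvalues. The
remaining steps ($C^2$ estimate, uniqueness, openness) are standard and follow
\cite{Lut,GX}. They are included with proofs. We quote only the classical facts
listed in Section 2 and standard elliptic theory \cite{GT}.

From now on $1\le k\le n-1$, $0<p_0<k$ and $q=p_0/k$.

\section{Preliminaries}

If $W_u>0$, then $u$ is the support function of a convex body $K$. We extend $u$
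to $\RR^{n+1}$ as a convex function, homogeneous of degree one, and write $D$ for
Euclidean derivatives. Then $Du(x)\in K$ for $x\ne0$; in particular
$|\n u|\le\max_{\SS^n}u$. For $|x|=1$ the eigenvalues of $D^2u(x)$ are $0$ and
those of $W_u(x)$. Hence \eqref{eq} is equivalent to
\begin{equation}\label{euc}
\s_k(D^2u(x))=|x|^{-k-p_0}\,u(x)^{p_0}f(x/|x|),\qquad x\ne0.
\end{equation}

We need two theorems of convex geometry.

\begin{lemma}[John, {\cite[Section 10.12]{Sch}}]\label{john}
For every convex body $K\subset\RR^{n+1}$ there are a point $z$ and an ellipsoid
$\mathcal E$ centered at the origin with
$\mathcal E\subset K-z\subset(n+1)\mathcal E$. If $K=-K$, one can arrange that
$\mathcal E\subset K\subset\sqrt{n+1}\,\mathcal E$.
\end{lemma}

The functional $V(u)=\int_{\SS^n}u\,\s_k(W_u)$ is a constant multiple of the
$(k+1)$-th intrinsic volume of $K$.

\begin{lemma}[General Brunn-Minkowski theorem, {\cite[Theorem 7.4.5]{Sch}}]\label{BM}
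The function $V^{\frac1{k+1}}$ is concave on the cone $\{u\in C^2(\SS^n):W_u>0\}$.
\end{lemma}

Write $\s_k^{ij}=\partial\s_k/\partial W_{ij}$, evaluated at $W_u$. By the symmetry
of mixed volumes, the operator $v\mapsto\s_k^{ij}(W_v)_{ij}$ is symmetric in
$L^2(\SS^n)$. Therefore, for $v\in C^2(\SS^n)$,
\begin{equation}\label{sym}
\int_{\SS^n}u\,\s_k^{ij}(W_v)_{ij}=k\int_{\SS^n}v\,\s_k(W_u),
\end{equation}
and the first two derivatives of $s\mapsto V(u+sv)$ at $s=0$ are
\begin{equation}\label{var}
V'=(k+1)\int_{\SS^n}v\,\s_k(W_u),\qquad
V''=(k+1)\int_{\SS^n}v\,\s_k^{ij}(W_v)_{ij}.
\end{equation}

Let $F=\s_k^{1/k}$, defined on the cone $\Gamma_k=\{\s_1>0,\dots,\s_k>0\}$ of
symmetric $n\times n$ matrices. Denote its derivatives by $F^{ij}$ and $F^{ij,ab}$.

\begin{lemma}[\cite{CNS,ML}]\label{alg}
On $\Gamma_k$ the function $F$ is smooth and concave, and $(F^{ij})>0$. On positive
definite matrices, $M\mapsto1/F(M^{-1})=(\s_n(M)/\s_{n-k}(M))^{1/k}$ is concave.
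\end{lemma}

By concavity and homogeneity, $\sum_iF^{ii}\ge F(I)\ge1$. Next let
$W=\diag(\la_1,\dots,\la_n)>0$, so that $(F^{ij})$ is diagonal, and let $\eta$ be a
symmetric matrix. For $M(s)=W^{-1}-sW^{-1}\eta W^{-1}$ we have
$M(s)^{-1}=W+s\eta+s^2\eta W^{-1}\eta+O(s^3)$. The concavity of $1/F(M(s)^{-1})$ at
$s=0$ is thus the well-known inequality (cf. \cite{U})
\begin{equation}\label{inv}
Q(\eta):=\frac2F\,(F^{ij}\eta_{ij})^2-F^{ij,ab}\eta_{ij}\eta_{ab}
\le2\sum_{i,j}\frac{F^{ii}\eta_{ij}^2}{\la_j}.
\end{equation}

Finally, let $u$ be a smooth, strictly spherically convex solution of \eqref{eq}.
Put $W=W_u$ and $L=F^{ij}\n_i\n_j$, and write the equation as
\begin{equation}\label{Fh}
F(W)=h,\qquad h=u^qf^{\frac1k}=u^q\vp^{-1-q}.
\end{equation}
Extra subscripts denote covariant derivatives in an orthonormal frame. The tensor
$W_{ijs}$ is totally symmetric. At a point where $W=\diag(\la_1,\dots,\la_n)$, the
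Ricci identity gives $W_{ssii}=W_{iiss}+\la_s-\la_i$. Differentiating \eqref{Fh}
twice and using $\sum_iF^{ii}\la_i=h$, we get, for each fixed $s$,
\begin{equation}\label{LW}
\sum_iF^{ii}W_{ssii}=h_{ss}-h-F^{ij,ab}W_{ijs}W_{abs}+\la_s\sum_iF^{ii}.
\end{equation}

\section{A priori estimates for even solutions}

Condition \eqref{cond} is not used in this section.

\subsection{Upper and lower bounds for $u$}

\begin{proposition}\label{C0}
Let $f>0$, and let $u$ be an even, strictly spherically convex solution of
\eqref{eq}. Then $c\le u\le C$ on $\SS^n$, with positive constants depending only
on $n,k,p_0,\min f$ and $\max f$.
\end{proposition}

\begin{proof}
Let $N=\sqrt{n+1}$, and let $\mathcal E\subset K\subset N\mathcal E$ be as in Lemma
\ref{john}. Choose an orthonormal basis $E_1,\dots,E_{n+1}$ of $\RR^{n+1}$ in which
$\mathcal E$ is the image of the unit ball under
\[
A=\diag(a_1,\dots,a_{n+1}),\qquad R:=a_1\ge\dots\ge a_{n+1}=:r>0.
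\]
Then
\begin{equation}\label{J}
|Ax|\le u(x)\le N|Ax|,\qquad|A^{-1}Du(x)|\le N\qquad(x\ne0).
\end{equation}
We estimate $P=a_1\cdots a_k$ from both sides.

{\bf Step 1.} Touching from above.

The function $u(x)-\frac12\<Ax,x\>$ tends to $-\infty$ at infinity, vanishes at
$0$, and is at least $R/2$ at $E_1$. So it attains its maximum over $\RR^{n+1}$ at
some $x\ne0$, where
\[
u(x)\ge R/2,\qquad Du(x)=Ax,\qquad0\le D^2u(x)\le A.
\]
By \eqref{J}, $|x|\le N$. Hence \eqref{euc} gives
\begin{equation}\label{above}
N^{-k-p_0}(R/2)^{p_0}\min f\le\s_k(D^2u(x))\le\s_k(A)\le\binom{n+1}kP.
\end{equation}

{\bf Step 2.} Touching from below.

On the $n$-dimensional ellipsoid $\Omega=\{y:\ y_{n+1}=1,\ |Ay|\le2Nr\}$ consider
\[
u(y)-\frac{|Ay|^2}{4Nr}.
\]
By \eqref{J}, this function is less than $Nr$ at $E_{n+1}\in\Omega$, and at least
$2Nr-Nr=Nr$ on the relative boundary of $\Omega$. So it has a minimum at a relative
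interior point $y$, where
\[
\big(D_{ij}u(y)\big)_{1\le i,j\le n}\ge\frac1{2Nr}\diag(a_1^2,\dots,a_n^2).
\]
Now $\s_k(D^2u(y))$ is the sum of the principal $k\times k$ minors of $D^2u(y)$.
They are all nonnegative, and the leading one is at least $P^2/(2Nr)^k$. Since
$|y|\ge1$ and $u(y)\le2N^2r$, \eqref{euc} gives
\begin{equation}\label{below}
\frac{P^2}{(2Nr)^k}\le\s_k(D^2u(y))\le(2N^2r)^{p_0}\max f.
\end{equation}

{\bf Step 3.} Conclusion.

By \eqref{above} and \eqref{below},
\begin{equation}\label{key}
cR^{p_0}\le P\le Cr^{\frac{k+p_0}2}.
\end{equation}
Since $r^k\le P\le R^k$ and $p_0<k$, the first inequality gives $R\ge c$ and the
second gives $r\le C$. Since $p_0>0$, comparing the two ends of \eqref{key} now
gives $R\le C$ and $r\ge c$. Finally, $r\le u\le NR$ on $\SS^n$ by \eqref{J}.
\end{proof}

\subsection{Higher regularity}

\begin{proposition}\label{reg}
Let $f$ be smooth and positive, and let $u$ be a smooth, even, strictly spherically
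convex solution of \eqref{eq}. Then $W_u$ takes its values in a compact subset of
$\Gamma_k$ determined by $n,k,p_0,\min f$ and $\|f\|_{C^2}$. Moreover, \eqref{est}
holds for every integer $l\ge2$ and every $\a\in(0,1)$.
\end{proposition}

\begin{proof}
By Proposition \ref{C0}, $u$, $1/u$ and $|\n u|$ are bounded. As
$\Delta u=\s_1(W)-nu\ge-nu$, we have
\[
\Delta h\ge qh\,\frac{\Delta u}u-C\ge-C.
\]
Sum \eqref{LW} over $s$ at a maximum point of $\s_1(W)$. The concavity of $F$ and
$\sum_iF^{ii}\ge1$ give
\[
0\ge L\s_1(W)\ge\Delta h-nh+\s_1(W).
\]
So $W$ lies in the set $\{W\ge0,\ \s_1(W)\le C,\ \s_k(W)\ge c\}$, a compact subset
of $\Gamma_k$.

Thus \eqref{Fh} is concave and uniformly elliptic along $u$, and $h$ is bounded in
$C^2$. The Evans-Krylov theorem \cite[Section 17.4]{GT} bounds $u$ in $C^{2,\beta}$
for some $\beta\in(0,1)$. For each rotation field $Y$ of $\SS^n$ we have
$F^{ij}(W_{Yu})_{ij}=Yh$. By the Schauder estimates for this equation, a bound for
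$u$ in $C^{m,\a}$ with $2\le m\le l$ implies a bound in $C^{m+1,\a}$. Applied with
$m=2$ and $\a=\beta$, this bounds $u$ in $C^3$, hence in $C^{2,\a}$ for every $\a$.
Induction on $m$ gives \eqref{est}.
\end{proof}

\section{Strictly convex solutions}

\subsection{Lower bound for $W_u$}

\begin{proposition}\label{lower}
Let $f$ and $u$ be as in Proposition \ref{reg}, and assume \eqref{cond}. Then
$W_u\ge c\,g_{\SS^n}$, with $c>0$ depending only on $n,k,p_0,\min f$ and
$\|f\|_{C^2}$.
\end{proposition}

\begin{proof}
By Propositions \ref{C0} and \ref{reg} (with $l=2$), we have $c\le u\le C$,
$cI\le(F^{ij})\le CI$ and $|\n W|\le C$, and the quadratic form $Q$ in \eqref{inv}
has bounded coefficients. Let $x_*$ be a minimum point of $u$. By evenness $-x_*$ is
another one, so
\begin{equation}\label{poles}
W\ge(\min u)\,g_{\SS^n}\quad\hbox{at }\pm x_*.
\end{equation}
Put $t(x)=\<x,x_*\>$, and consider on the unit tangent bundle of $\SS^n$ the
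function
\[
\Phi(x,\xi)=e^{Bt(x)}\,W^{-1}(\xi,\xi).
\]
Here $B\ge1$ is to be chosen, and the constants $c,C$ below are independent of $B$.

Suppose $\Phi$ attains its maximum at $(x_0,e_1)$. Then $e_1$ is an eigenvector for
the least eigenvalue $\la_1$ of $W(x_0)$. Complete it to an orthonormal basis in
which $W(x_0)=\diag(\la_1,\dots,\la_n)$, and extend this basis by parallel
transport along the geodesics from $x_0$. The function $\mu=1/W^{-1}(e_1,e_1)$ is
smooth near $x_0$, and $\log\mu-Bt$ has a local minimum at $x_0$. From now on we
compute at $x_0$. Differentiating the inverse matrix along these geodesics gives
\begin{equation}\label{mu}
\mu=\la_1,\qquad\mu_i=W_{11i},\qquad
\mu_{ii}=W_{11ii}-2\sum_{j\ge2}\frac{W_{1ji}^2}{\la_j}.
\end{equation}

{\bf Step 1.} We show that $L\mu\le C(\mu+|\n\mu|)$.

From $\log h=q\log u-(1+q)\log\vp$ we obtain the identity
\[
\frac{h_{11}-h}h-\frac{2h_1^2}{h^2}
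=q\,\frac{\la_1}u-(1+q)\frac{(W_\vp)_{11}}\vp
-q(1+q)\Big(\frac{u_1}u-\frac{\vp_1}\vp\Big)^2.
\]
By \eqref{cond}, the right side is at most $C\la_1$. Let $\eta_{ij}=W_{ij1}$. Then
$h_1=F^{ij}\eta_{ij}$, and \eqref{LW} with $s=1$ yields
\begin{equation}\label{LW1}
\sum_iF^{ii}W_{11ii}\le Q(\eta)+C\la_1.
\end{equation}
Let $\hat\eta$ be $\eta$ with its first row and column replaced by zeros. Since
$\eta_{1j}=W_{11j}=\mu_j$, we have $|\eta-\hat\eta|\le\sqrt2\,|\n\mu|$. Also
$|\hat\eta|\le|\eta|\le C$. Applying \eqref{inv} to $\hat\eta$, we find
\[
Q(\eta)\le Q(\hat\eta)+C|\n\mu|
\le2\sum_{i,j\ge2}\frac{F^{ii}W_{1ji}^2}{\la_j}+C|\n\mu|.
\]
The last sum is absorbed by the negative term in \eqref{mu}. With \eqref{LW1}, this
proves Step 1.

{\bf Step 2.} The point $x_0$ is close to $x_*$ or $-x_*$.

We have $\n\mu=B\mu\n t$, $\n^2t=-t\,g_{\SS^n}$ and $|\n t|^2=1-t^2\le1$. By Step 1,
\[
0\le L(\log\mu-Bt)=\frac{L\mu}\mu-B^2\sum_iF^{ii}t_i^2+Bt\sum_iF^{ii}
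\le CB-cB^2(1-t^2).
\]
So $1-t^2\le C/B$, and $x_0$ lies within distance $CB^{-1/2}$ of $x_*$ or $-x_*$.
From \eqref{poles} and $|\n W|\le C$ we get $\la_1\ge\min u-CB^{-1/2}$. Fix $B$,
depending only on the stated quantities, so that $\la_1\ge\frac12\min u$. Then
$\max\Phi\le2e^B/\min u$, and consequently
\[
W\ge\tfrac12e^{-2B}(\min u)\,g_{\SS^n}\quad\hbox{on }\SS^n.\qedhere
\]
\end{proof}

\subsection{Uniqueness and existence}

\begin{proof}[Proof of Theorems \ref{main} and \ref{direct}]
We begin with uniqueness, following \cite{Lut}. Let $u,v$ be strictly spherically
convex solutions, so that $V(u)=\int fu^{p_0+1}$ and $V(v)=\int fv^{p_0+1}$. By
Lemma \ref{BM}, the value of $V^{\frac1{k+1}}$ at $v$ is at most that of its
linearization at $u$. By \eqref{var}, this is the first inequality in
\[
V(u)^{\frac k{k+1}}V(v)^{\frac1{k+1}}\le\int_{\SS^n}v\,\s_k(W_u)
=\int_{\SS^n}fu^{p_0}v\le V(u)^{\frac{p_0}{p_0+1}}V(v)^{\frac1{p_0+1}},
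\]
and the second is H\"older's. As $p_0<k$, it follows that $V(u)\le V(v)$, and by
symmetry $V(u)=V(v)$. So equality holds in H\"older's inequality, and $v$ is a
constant multiple of $u$. The constant is $1$ because $V(u)=V(v)$.

For existence, assume first that $f$ is smooth. For $\tau\in[0,1]$ let
\[
\vp_\tau=(1-\tau)\binom nk^{-\frac1{k+p_0}}+\tau\vp,\qquad
f_\tau=\vp_\tau^{-(k+p_0)}.
\]
Each $f_\tau$ is positive and even and satisfies \eqref{cond}. Let $S$ be the set of
$\tau$ for which \eqref{eq}, with $f_\tau$ in place of $f$, has a smooth, even,
strictly spherically convex solution. The function $u\equiv1$ shows that $0\in S$.
Propositions \ref{C0}, \ref{reg} and \ref{lower} hold uniformly in $\tau$, so $S$ is
closed.

To see that $S$ is open, let $u$ be the solution for some $\tau\in S$. The
linearized operator is
\[
\mathcal Lv=\s_k^{ij}(W_v)_{ij}-p_0\,\frac{\s_k(W_u)}u\,v.
\]
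Suppose $\mathcal Lv=0$. Integrating against $u$ and using \eqref{sym} gives
$(k-p_0)\int v\,\s_k(W_u)=0$. Thus $V'=0$ in \eqref{var}, and Lemma \ref{BM} forces
$V''\le0$. Integrating $\mathcal Lv=0$ against $v$, we get
\[
p_0\int_{\SS^n}\frac{\s_k(W_u)}u\,v^2=\frac{V''}{k+1}\le0,
\]
so $v=0$. Hence $\mathcal L:C^{2,\a}(\SS^n)\to C^\a(\SS^n)$, an elliptic operator of
index zero, is an isomorphism. It commutes with the antipodal map, so it is also an
isomorphism between the subspaces of even functions. For parameters near $\tau$, the
implicit function theorem gives even, strictly spherically convex solutions, and
these are smooth by the Schauder theory. Therefore $S=[0,1]$.

Now let $f$ be only of class $C^l$. Take smooth probability densities $\chi_j$ on
$SO(n+1)$ whose supports shrink to the identity, and put
\[
\vp^{(j)}(x)=\int_{SO(n+1)}\vp(\rho x)\chi_j(\rho)\,d\rho,\qquad
f^{(j)}=\big(\vp^{(j)}\big)^{-(k+p_0)}.
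\]
The functions $f^{(j)}$ are smooth, positive and even, satisfy \eqref{cond}, and
converge to $f$ in $C^l$. The corresponding solutions satisfy the estimates of
Propositions \ref{reg} and \ref{lower} uniformly in $j$. A subsequence converges in
$C^{l+1}$ to an even solution $u$ of \eqref{eq} which satisfies \eqref{est} and
$W_u\ge c\,g_{\SS^n}$. This proves Theorem \ref{main} and, by uniqueness, part (2) of
Theorem \ref{direct}. Part (1) is Proposition \ref{C0}.
\end{proof}

We close by returning to the two questions posed at the end of \cite{GX}.

\begin{itemize}
\item[(1)] The first asks for an effective lower bound of $W_u$ which does not rely
on the constant rank theorem. For even solutions, Proposition \ref{lower} gives one
under the non-strict condition \eqref{cond}. Its constant depends on the $C^3$
estimate of Proposition \ref{reg}.

\item[(2)] The second asks for a lower bound of the volume of $K$. The proof of
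Proposition \ref{C0} gives one for every strictly spherically convex solution, even
or not, in terms of $n,k,p_0,\min f$ and $\max f$. Indeed, take $z$ and
$\mathcal E$ from the first part of Lemma \ref{john}, and put $N=2(n+1)$. Since
$0\in K$, we have $K\subset N\mathcal E$, so the two upper bounds in \eqref{J}
remain true. Moreover, $w=u-\<z,\cdot\>$ satisfies $|Ax|\le w(x)\le N|Ax|$ and
$D^2w=D^2u$. In Step 1, use whichever of $\pm E_1$ has $u\ge R$. In Step 2, minimize
$w(y)-|Ay|^2/(4Nr)$. Then \eqref{key} follows as before, so $K$ has bounded diameter
and contains a ball of radius $c$. Without evenness this does not bound $u$ from
below, see \cite[Proposition 5.1]{GX}.
\end{itemize}

\end{document}
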